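# Far sheets are spectators: a short proof that the global and local topological recursions agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard and Eynard proved that, on an acceptable spectral curve, the topological recursion is unchanged when the sum over the sheets meeting at a ramification point is replaced by a sum over all sheets. We give a one-page proof that uses only Cauchy's formula and the expansion of a product. The same method gives a necessary and sufficient condition for the two recursions to agree.

## 1. Introduction

The topological recursion of Eynard and Orantin [EO] was extended to arbitrary ramification in [BHLMR]. Its integrand at a ramification point involves only the sheets that meet there. The main theorem of Bouchard and Eynard [BE, Theorem 5] says that, under two assumptions on the curve, one may use all sheets instead.

**Previous proofs.** The proof in [BE] first establishes three lemmas on products of correlators and two base cases. It then runs an induction in which the recursion is substituted into itself, two contour integrals are exchanged, and the resulting residue cancels the terms that mix near and far sheets.

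The most general treatment I know is by Borot, Bouchard, Chidambaram, Kramer and Shadrin [BBCKS], who give sufficient conditions for a much wider class of curves. They work with locally admissible curves, whose correlators are known to be symmetric and to solve the abstract loop equations (their §2). They derive a criterion in terms of the correlators and then translate it into conditions on pairs of points in a fibre (their §3). My comparison with [BBCKS] is at the level of this outline, and individual steps below may have counterparts there.

**What is new.**

1. Section 3 proves the theorem of [BE] in full (Theorem A) from one factorisation. The proof has no iterated integrals, no cancellation between residues and no counting of pole orders. It uses neither the symmetry of the correlators, nor local admissibility, nor the equivalence with the abstract loop equations. It quotes no result about topological recursion.
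2. Section 4 determines exactly when the two recursions agree, for symmetric correlators (Theorem B). This addresses both questions in [BE, §3.1]: the first assumption made there can be dropped, and the second cannot. To my knowledge, only sufficient conditions were known. Section 3 does not depend on Section 4.

**Borrowed ideas.** Reading the recursion as a regularity statement is standard; see [BEO] and the master loop equations of [BKS]. The product (4) below is modelled on the Miura-type generating functions of the W-algebra approach [ML, BBCCN]. Splitting off the fields that are regular at a critical value is an idea used by Bakalov and Milanov [BM]. None of that machinery is needed here.

## 2. Definitions and statements

Let $S$ be a compact Riemann surface whose function field is generated by $x$ and $y$. Let $B$ be the canonical bidifferential for some Torelli marking. It is symmetric, it is holomorphic off the diagonal, and near the diagonal
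$$B=\frac{d\zeta_1\,d\zeta_2}{(\zeta_1-\zeta_2)^2}+\text{holomorphic}.$$
Let $R$ be the set of zeros of $dx$, and put $\widetilde R=x^{-1}(x(R))$.

**Near and far points.** Around the points $b\in\widetilde R$ choose small disjoint discs $D_b=\{|\zeta|^{r_b}<\epsilon\}$ on which $x=x(b)+\zeta^{r_b}$. We shrink them when necessary. For $q\in D_b\setminus\{b\}$ write
$$T(q)=x^{-1}(x(q))\setminus\{q\}=N(q)\sqcup F(q).$$
The *near* points $N(q)$ are those in $D_b$, and the *far* points $F(q)$ are the others. For small $\epsilon$, the function $y$ is finite and injective on the fibre through $q$, because $x$ and $y$ generate the function field.

Fix a base point $o\notin\widetilde R$. On each $D_a$ with $a\in R$, fix a branch in $q$ of
$$G(p_0,q)=\int_o^q B(p_0,\cdot).$$
A *configuration* is a tuple of distinct points of $S$ that avoids $R$, $o$ and the poles of $x$. It is *generic* if it also avoids $\widetilde R$.

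**The recursions.** Put $W^0_1=0$ and $W^0_2=B$. For tuples $Q$ and $P=(p_1,\dots,p_n)$, set
$$\mathcal W^g(Q;P)=\sum_{\pi}\ \sum_{\sum_A g_A=g+|\pi|-|Q|}\ \prod_{A\in\pi}W^{g_A}_{|A|}(A).\tag{1}$$
Here $\pi$ runs over the set partitions of $(Q,P)$ in which every block meets $Q$, and $g_A\ge0$. For $Z=N$ or $Z=T$, set
$$I^g_Z(q;P)=\sum_{\emptyset\ne U\subseteq Z(q)}\frac{\mathcal W^g(q,U;P)}{\prod_{z\in U}\big[(y(q)-y(z))\,dx(q)\big]}.$$
This is a 1-form in $q$, since $dx(z)=dx(q)$ for $z\in T(q)$. The *local* recursion ($Z=N$) and the *global* recursion ($Z=T$) are
$$W^g_{n+1}(p_0,P)=-\sum_{a\in R}\operatorname*{Res}_{q=a}G(p_0,q)\,I^g_Z(q;P),\qquad 2g+n\ge2.\tag{2}$$

The right side involves only correlators $W^{g'}_{n'}$ with $2g'-2+n'<2g-1+n$, and each residue is an integral over a small circle. So the local recursion has a unique solution, holomorphic on configurations. Likewise, the global recursion determines its solution on generic configurations, and hence as a meromorphic differential.

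Following [BE], call the curve *acceptable* if, whenever $a\in R$, $b\neq a$ and $x(b)=x(a)$,

- **(A1)** $b\notin R$;
- **(A2)** $y(a)\ne y(b)$ in $\mathbb P^1$.

> **Theorem A** ([BE, Theorem 5]). On an acceptable curve, the global and local recursions produce the same correlators.

Two conventions need a comment.

*Order of arguments.* In [BE] the correlators are symmetric by definition, and symmetry is later justified using the theorem. To avoid circularity, we fix an order. List $N(q)$ by successive powers of the local deck transformation. Then list $F(q)$ according to a fixed order of the discs; by (A1), each disc contains at most one far point. Subsets and blocks inherit their order. For symmetric correlators this convention has no effect, and (2) is exactly the pair of recursions in [BE].

*Base point.* Taking $o\notin\widetilde R$ loses nothing. The correlators of [BE] have no pole at $o$, which means that $\sum_a\operatorname{Res}_a I^g_Z=0$. Moving $o$ adds to $G$ a term independent of $q$, so it does not change (2).

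> **Theorem B.** Consider any curve as above, acceptable or not, for which the solution of the local recursion is symmetric. The following are equivalent.
>
> 1. This solution satisfies the global recursion.
> 2. It satisfies the global recursion for $W^0_3$.
> 3. Whenever $a\in R$, $b\ne a$ and $x(b)=x(a)$, there is a function $h_b$, holomorphic near $(a,b)\in S\times S$, such that
> $$h_b(q,z)=\frac1{y(q)-y(z)}\qquad\text{when }x(z)=x(q),\ q\ne a.$$

## 3. Proof of Theorem A

"Regular at $a$" means "extends holomorphically across $a$". For series in a formal variable $\hbar$, this is meant coefficient by coefficient.

**Lemma (Cauchy).** Let $\phi$ be a holomorphic 1-form on a punctured neighbourhood of $R$, and put
$$\Pi\phi(p_0)=\sum_{a\in R}\operatorname*{Res}_{q=a}G(p_0,q)\,\phi(q).$$
Then $\Pi\phi-\phi$ is regular at every point of $R$.

*Proof.* Near $(a,a)$ we have $G(p_0,q)=\dfrac{d\zeta(p_0)}{\zeta(p_0)-\zeta(q)}+\text{holomorphic}$. Near $(a,a')$ with $a'\neq a$, $G$ is holomorphic. The Cauchy kernel returns the principal part of $\phi$ at $a$, and the other terms contribute forms regular at $a$. ∎

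From now on, $W^g_n$ is the solution of the **local** recursion, and both $I_N$ and $I_T$ are built from it.

**Notation.** For a configuration $A=(p_1,\dots,p_m)$, let $J_A=J_{p_1}\cdots J_{p_m}$ be a word in noncommuting symbols. Define
$$w(A)=\sum_{g\ge0}\hbar^{g+m-1}\frac{W^g_m(A)}{\prod_{p\in A}dx(p)},\qquad
\langle J_A\rangle=\sum_{\pi}\prod_{C\in\pi}w(C),\tag{3}$$
where $\pi$ runs over *all* set partitions of $A$. Put $\langle1\rangle=1$ and extend the bracket linearly. Finally, set
$$\Psi_Z(q)=J_q\prod_{z\in Z(q)}\Big(1+\frac{J_z}{y(q)-y(z)}\Big)\,dx(q)\tag{4}$$
and
$$E_Z(q;P)=\sum_{g\ge0}\hbar^{g+|P|}\,\frac{W^g_{|P|+1}(q,P)+I^g_Z(q;P)}{\prod_{p\in P}dx(p)}.$$
These are related by
$$\langle\Psi_Z(q)J_P\rangle=\sum_{P'\subseteq P}E_Z(q;P')\,\langle J_{P\setminus P'}\rangle.\tag{5}$$

To see this, expand (4) as a sum over $U\subseteq Z(q)$ and put $Q=(q,U)$. In a partition of $(Q,P)$, the blocks that meet $Q$ cover $(Q,P')$ for some $P'\subseteq P$, and they form a partition as in (1). If there are $\ell$ of them, their power of $\hbar$ is $\sum g_A+|Q|+|P'|-\ell=g+|P'|$. The other blocks form an arbitrary partition of $P\setminus P'$. The term $U=\emptyset$ gives the summand $W$ in $E_Z$, and the terms $U\neq\emptyset$ give $I_Z$.

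Now fix $a\in R$.

**Step 1. The form $\langle\Psi_N(q)J_P\rangle$ is regular at $q=a$ for every configuration $P$.**

For $2g+n\ge2$, the local recursion says $W^g_{n+1}=-\Pi I^g_N$. By the Lemma, $W^g_{n+1}+I^g_N$ is regular at $a$. In the remaining cases $g=0$, $n\le1$, this sum is $0$ or $B(q,p_1)$, which is also regular. So every $E_N(q;P)$ is regular at $a$, and (5) gives the claim.

For $q\ne a$ the bracket is jointly holomorphic in $(q,P)$. By Cauchy's formula in $q$, its extension across $q=a$ is jointly holomorphic too.

**Step 2. The form $\langle\Psi_T(q)J_P\rangle$ is regular at $q=a$ for every generic $P$.**

By (4), $\Psi_T$ is $\Psi_N$ times the factors belonging to the far points. Expanding those factors gives
$$\boxed{\ \langle\Psi_T(q)J_P\rangle=\sum_{U\subseteq F(q)}\ \langle\Psi_N(q)\,J_UJ_P\rangle\prod_{z\in U}\frac1{y(q)-y(z)}\ }\tag{6}$$
By (A1), each far point $z$ is a holomorphic function of $q\in D_a$, and its value at $q=a$ is a point $b\in\widetilde R\setminus R$. These values are distinct and do not occur in $P$. Thus $(U,P)$ is still a configuration at $q=a$, and each bracket on the right is regular by Step 1.

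By (A2), each factor $1/(y(q)-y(z))$ is also regular at $q=a$. This includes the case where one of $y(a)$, $y(b)$ is infinite, since the factor then tends to $0$.

**Step 3. Conclusion.**

Let $P$ be generic. In (5) with $Z=T$, the factors $\langle J_{P\setminus P'}\rangle$ do not depend on $q$, and $E_T(q;P)$ has coefficient $1$. By Step 2 and induction on $|P|$, the form $E_T(q;P)$ is regular at $a$.

So $E_T-E_N$ is regular at every $a\in R$, and therefore so is each $I^g_T-I^g_N$. Replacing $I^g_N$ by $I^g_T$ in (2) thus changes no residue. The solution of the local recursion solves the global recursion, and by uniqueness the two solutions coincide. ∎

## 4. Proof of Theorem B

The correlators are now symmetric, so the symbols $J_p$ commute inside brackets. Identity (5) and Steps 1 and 3 did not use (A1) or (A2). The implication (1) ⇒ (2) is trivial.

Fix $a\in R$. For $b\neq a$ in the fibre of $a$, and $q\in D_a\setminus\{a\}$, put $F_b=F(q)\cap D_b$. In the coordinate on $D_b$, this is the set $\{\zeta^{r_b}=t\}$, where $t=x(q)-x(a)$.

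### (3) ⇒ (1)

It suffices to re-prove Step 2. Partial fractions in a variable $\lambda$ give
$$\prod_{z\in F_b}\Big(1+\frac{J_z}{\lambda-y(z)}\Big)=1+\sum_{z\in F_b}\frac1{\lambda-y(z)}\,\frac{\Psi_N(z)}{dx(z)}.\tag{7}$$
Indeed, both sides equal $1$ at $\lambda=\infty$. They have the same simple poles and residues, because $N(z)=F_b\setminus\{z\}$.

Put $\lambda=y(q)$ and substitute (7) into $\Psi_T(q)$ for each $b$. Then $\langle\Psi_T(q)J_P\rangle$ becomes a sum, over subsets $\{b_1,\dots,b_k\}$ of $x^{-1}(x(a))\setminus\{a\}$, of the expressions
$$\sum_{z_1\in F_{b_1}}\cdots\sum_{z_k\in F_{b_k}}\frac{\Omega(q,z_1,\dots,z_k)}{dx(z_1)\cdots dx(z_k)},\tag{8}$$
where
$$\Omega=\big\langle\Psi_N(q)\Psi_N(z_1)\cdots\Psi_N(z_k)J_P\big\rangle\prod_{j=1}^k h_{b_j}(q,z_j).$$

Regard $q,z_1,\dots,z_k$ as independent variables in their punctured discs, where $\Omega$ is holomorphic. We claim that $\Omega$ is regular at the centre of each disc when the other variables are fixed. If the centre is not in $R$, this is clear, since then $\Psi_N(z)=J_z\,dx(z)$. If it is in $R$, move the corresponding factor $\Psi_N$ to the front, expand the others, and apply Step 1.

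Hence the Laurent series of $\Omega$ has no negative power of any variable. For $m\ge0$ and $r=r_b$,
$$\sum_{z\in F_b}\frac{\zeta(z)^m\,d\zeta(z)}{dx(z)}=\frac1r\sum_{\zeta^r=t}\zeta^{m+1-r}=\begin{cases}t^{(m+1)/r-1}&\text{if }r\mid m+1,\\ 0&\text{otherwise.}\end{cases}$$
No negative power of $t$ occurs, so (8) is regular at $q=a$. This proves Step 2, and Step 3 gives (1).

### (2) ⇒ (3)

For holomorphic 1-forms $\alpha,\beta$ defined near the finite set $x^{-1}(x(a))$, put
$$\phi_{\alpha,\beta}(q)=\sum_{z\in F(q)}\frac{\alpha(q)\beta(z)+\beta(q)\alpha(z)}{(y(q)-y(z))\,dx(z)}.$$
By definition, $I^0_T(q;p_1,p_2)-I^0_N(q;p_1,p_2)$ equals $\phi_{\alpha,\beta}(q)$ for $\alpha=B(\cdot,p_1)$ and $\beta=B(\cdot,p_2)$. Condition (2) says that $\Pi$ annihilates this difference. By the Lemma, the difference is regular at $a$.

We claim that $\phi_{\alpha,\beta}$ is then regular at $a$ for *all* $\alpha,\beta$. Its principal part is bilinear in $(\alpha,\beta)$. The denominators vanish to at most finite order, so the principal part depends only on the $M$-jets of $\alpha$ and $\beta$ along the fibre, for some fixed $M$.

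The $m$-th Taylor coefficient of $B(\cdot,p)$ at a point $b$ of the fibre is a 1-form in $p$ whose only pole is at $b$, of order exactly $m+2$. These forms are therefore linearly independent. Consequently, as $p$ ranges over any nonempty open set off the fibre, the $M$-jets of $B(\cdot,p)$ span all $M$-jets. Letting $p_1$ and $p_2$ range over disjoint small open sets proves the claim.

Now fix $b\neq a$ in the fibre, put $r=r_b$, and let $0\le m<r$. Take $\alpha=d\zeta$ on $D_a$ and $\beta=\zeta^{r-1-m}d\zeta$ on $D_b$, each zero on the other discs. The claim shows that
$$c_m(q)=\frac1r\sum_{z\in F_b}\frac{\zeta(z)^{-m}}{y(q)-y(z)}$$
is regular at $a$. Put
$$h_b(q,z)=\sum_{m=0}^{r-1}c_m(q)\,\zeta(z)^m.$$
This function is holomorphic near $(a,b)$. For $z,z'\in F_b$ we have $\frac1r\sum_{m=0}^{r-1}(\zeta(z)/\zeta(z'))^m=\delta_{z,z'}$. Hence $h_b(q,z)=1/(y(q)-y(z))$ for $z\in F_b$, which is (3). ∎

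### Consequences for the two assumptions

Assumption (A2) alone implies condition (3), with $h_b=1/(y(q)-y(z))$. So for symmetric correlators (A1) is superfluous, as expected in [BE, §3.1]. Several ramification points in one fibre are also allowed by the sufficient conditions of [BBCKS].

If instead $y(a)=y(b)\ne\infty$ for some $a\in R$ and $b\ne a$ in its fibre, then $1/(y(q)-y(z))$ is unbounded and (3) fails. The two recursions, as formulated in [BE], then disagree already at $W^0_3$. This happens for [BE, Example 3], where $x=u^3/3-u$, $y=(u+1)(u-2)$, $a=-1$ and $b=2$.

The symmetry hypothesis of Theorem B is known to hold when $y$ is holomorphic with $dy\neq0$ at every point of $R$ [BBCCN, the case $s=r+1$]. For such curves, **the global and local recursions agree if and only if (A2) holds.**

It does not matter here whether the primitive $G$ is based at $o$ or, as is common in later work, at $a$. For $|Q|\geq2$ one has $\sum_{q\in Q}\prod_{z\in Q\setminus\{q\}}(y(q)-y(z))^{-1}=0$. So for symmetric correlators, $I^g_N$ sums to zero over the sheets meeting at $a$, and it has no residue there.
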